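\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newtheorem*{thme}{Theorem E}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\De}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Conway groupoids and their codes: an elementary treatment}
\author{Claude}
\date{Autonomous unpublished manuscript}

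\begin{abstract}
Gill, Gillespie and Semeraro realised $\Sp_{2m}(2)$ and $2^{2m}.\Sp_{2m}(2)$ as Conway groupoids of supersimple $2-(n,4,\lambda)$ designs and proved that the associated codes are completely transitive. They also characterized $M_{13}$, and showed that the groupoid contains $\Alt(n)$ when $n$ is large compared with $\lambda$.

We give short proofs of all five of their main theorems, using neither the Classification of Finite Simple Groups nor a computer. The main new observation is that the hole stabilizer is $t$-transitive whenever $n>t(4\lambda+1)$. It also allows their quadratic bound on $n$ to be replaced by a linear one.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Conway \cite{Con} obtained the Mathieu group $M_{12}$, and a larger set of permutations $M_{13}$, by sliding counters on the projective plane $\mathbb{P}_3$ of order $3$. Gill, Gillespie, Nixon and Semeraro \cite{GGNS} carried the construction over to any supersimple $2-(n,4,\lambda)$ design $\De$. A choice of point $\infty$ gives a set of permutations $\L_\infty(\De)$, the \emph{Conway groupoid}, and a group $\pi_\infty(\De)$, the \emph{hole stabilizer}. The purpose of this paper is to simplify the proofs of the main theorems of Gill, Gillespie and Semeraro \cite{GGS} about these objects. The theorems are of two kinds.

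{\bf Constructions}: Theorems A, B and C concern designs built from a symplectic space over $\F_2$. We derive them from one formula for the moves and one character sum.

{\bf Classification}: Theorems D and E give conditions that force $\L_\infty(\De)$ to contain $\Alt(n)$. In \cite{GGS} the hole stabilizer is shown to be primitive, and the theory of primitive groups is then applied. We show directly that it is multiply transitive, after which elementary arguments suffice.

\subsection{The main theorems}

Terminology is recalled in Section~\ref{s:back}. Let $m\geq3$ and $V=\F_2^{2m}$, and put
\[
\theta(u)=\sum_{i=1}^m u_iu_{m+i},\qquad \varphi(u,v)=\theta(u+v)+\theta(u)+\theta(v).
\]
The isometry group $\Sp_{2m}(2)$ of $\varphi$ permutes the quadratic forms $\theta_a(u)=\theta(u)+\varphi(u,a)$, where $a\in V$. For $\ep\in\F_2$ set
\[
V^\ep=\{a\in V\mid\theta(a)=\ep\},\qquad f_\ep(m)=2^{m-1}(2^m+(-1)^\ep).
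\]
We identify $\theta_a$ with $a$, so that $V^\ep$ stands for the set of forms called $\Omega^\ep$ in \cite{GGS}. Let $\B^a$ consist of the $4$-subsets $S$ of $V$ with $\sum_{x\in S}x=0$ and $\sum_{x\in S}\theta(x)=0$. Let $\B^\ep$ consist of the $4$-subsets of $V^\ep$ with sum $0$. Write $\De^\ep=(V^\ep,\B^\ep)$ and $\De^a=(V,\B^a)$.

\begin{thma}
$\De^\ep$ is a supersimple $2-(f_\ep(m),4,f_\ep(m-1)-1)$ design, and $\De^a$ is a supersimple $2-(2^{2m},4,2^{2m-2}-1)$ design.
\end{thma}

\begin{thmb}
Let $\infty$ be a point of $\De\in\{\De^\ep,\De^a\}$. Then $\L_\infty(\De)$ is a group, in which $\pi_\infty(\De)$ is the stabilizer of $\infty$. Moreover $\L_\infty(\De^\ep)\cong\Sp_{2m}(2)$ and $\L_\infty(\De^a)\cong 2^{2m}.\Sp_{2m}(2)$.
\end{thmb}

Let $C_{\F_2}(\De)$ be the binary code spanned by the lines of $\De$.

\begin{thmc}
The codes $C_{\F_2}(\De^\ep)$ and $C_{\F_2}(\De^a)$ are completely transitive.
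\begin{itemize}
\item[(a)] The first is an $[f_\ep(m),f_\ep(m)-(2m+1),4]$ code of covering radius $3$, with intersection array
\[(f_\ep(m),\,f_\ep(m)-1,\,f_\ep(m)-2f_\ep(m-1);\ 1,\,2f_\ep(m-1),\,f_\ep(m)).\]
\item[(b)] The second is a $[2^{2m},2^{2m}-(2m+2),4]$ code of covering radius $4$, with intersection array
\[(2^{2m},\,2^{2m}-1,\,2^{2m-1},\,1;\ 1,\,2^{2m-1},\,2^{2m}-1,\,2^{2m}).\]
\end{itemize}
\end{thmc}

In the next two theorems $\De$ is any supersimple $2-(n,4,\lambda)$ design, $\infty$ is one of its points, $\L=\L_\infty(\De)$ and $G=\pi_\infty(\De)$.

\begin{thmd}
Assume that $[\infty,a,b,\infty]=1$ whenever $\infty$, $a$ and $b$ lie on a line. Then one of the following holds:
\begin{enumerate}
\item $\De$ is a Boolean design and $\L\cong(\F_2)^k$ for some $k>0$;
\item $\De=\mathbb{P}_3$ and $\L=M_{13}$;
\item $\L=\Alt(n)$.
\end{enumerate}
\end{thmd}

\begin{thme}
Assume that $\De$ has more than one line.
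\begin{enumerate}
\item If $n>4\lambda+1$, then $G$ is transitive.
\item If $n>9\lambda+1$, then $G$ is primitive.
\item If $n>144\lambda^2+120\lambda+26$, then $\L\supseteq\Alt(n)$.
\item If $n>9\lambda^2-12\lambda+5$, then either $\L\supseteq\Alt(n)$, or $\lambda=1$, $\De=\mathbb{P}_3$ and $\L=M_{13}$.
\end{enumerate}
\end{thme}

The assumption in Theorem E is tacit in \cite{GGS}. It matters only in (4), where it is necessary: the design with a single line satisfies the inequality, and its groupoid is a Klein four-group.

\subsection{Relation to earlier work}

The proofs of Theorems A--C in \cite{GGS} go through the orbits of the two groups on triples and an inductive description of the codewords, with computer checks for $m=3$. Theorem C(b) is deduced there from the work of Borges, Rif\`a and Zinoviev \cite{BRZ}. We avoid the orbit calculation, and find both codes by determining their duals. The identity \eqref{e:restart} in our proof of Theorem B is taken from Gill, Gillespie, Praeger and Semeraro \cite[\S2]{GGPS}.

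The proofs of Theorems D and E in \cite{GGS} use the minimal degree bounds of Babai \cite{Bab} and of Liebeck and Saxl \cite{LS}, the latter depending on the Classification of Finite Simple Groups. They also use several Diophantine lemmas, a computer search, and the classification for $\lambda\leq2$ in \cite{GGNS}, which itself involves computation. We need none of these. Apart from basic group theory and linear algebra, we quote only the generation of $\Sp_{2m}(2)$ by transvections and the classical description of projective spaces of order $3$.

We keep two ideas from \cite{GGS}: a non-trivial move around three collinear points has small support, and Boolean subdesigns appear when these moves are trivial. In \cite[\S6.2]{GGS} the hypothesis of Theorem D is applied at every point of the design. Our argument uses it only at $\infty$, as the statement requires. The averaging argument of Lemma~\ref{l:bochert} is due to Bochert \cite{Boc}, and we follow Schomburg's account of it \cite{Sch}.

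Gill and Ram\'irez \cite{GR} improved the constants in Theorem E(1) and (2). Using Theorem D and \cite{LS}, they also showed that if $n>18\lambda-17$, then $G$ contains $\Alt(n-1)$, or is $M_{12}$, or is a symmetric or alternating group acting on subsets. Our method gives a linear bound without the last alternative (Proposition~\ref{p:linear} and Remark~\ref{r:linear}), as asked for in \cite[Question 4.3]{Survey}.

\subsection{Structure of the paper}

Section~\ref{s:back} contains definitions and preliminary lemmas. Theorems A and B are proved in Section~\ref{s:symp}, and Theorem C in Section~\ref{s:codes}. The remaining sections are independent of these two. Section~\ref{s:trans} establishes multiple transitivity, and Sections~\ref{s:D} and~\ref{s:E} prove Theorems D and E.

\section{Background}\label{s:back}

\subsection{Designs and moves}

A $2-(n,4,\lambda)$ design $\De=(\Omega,\B)$ has $n$ points and a family of $4$-subsets, called \emph{lines}, with each pair of points on exactly $\lambda$ lines. It is \emph{supersimple} if no two lines share three points. The \emph{Boolean} design on an $\F_2$-space has as its lines all $4$-subsets with sum $0$.

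Let $\De$ be supersimple. For distinct points $a,b$, the \emph{elementary move} is
\[
[a,b]=(a,b)\prod_{i=1}^\lambda(a_i,b_i),
\]
where $\{a,b,a_i,b_i\}$ are the lines through $a$ and $b$. The transpositions are disjoint, so the support $\overline{a,b}$ of $[a,b]$ has $2\lambda+2$ points. We put $[a,a]=1$. Permutations act on the right, and a \emph{move sequence from $a_0$ to $a_k$} is a product
\[
[a_0,a_1,\dots,a_k]=[a_0,a_1][a_1,a_2]\cdots[a_{k-1},a_k].
\]
It maps $a_0$ to $a_k$. The move sequences from $\infty$ form the set $\L=\L_\infty(\De)$. Those from $\infty$ to $\infty$ form the group $G=\pi_\infty(\De)$, which we regard as acting on $\Omega\setminus\{\infty\}$. By definition $M_{13}=\L_\infty(\mathbb{P}_3)$. Since $\pi_p(\De)=[p,\infty]\,G\,[\infty,p]$, all hole stabilizers are conjugate.

\begin{Lem}\label{l:moves}
\begin{itemize}
\item[(a)] If $G\geq\Alt(\Omega\setminus\{\infty\})$, then $\L=\Alt(n)$ for odd $\lambda$, and $\L=\Sym(n)$ for even $\lambda$.
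\item[(b)] If $p,a,b$ are distinct points of a line, then $[p,a,b,p]$ is a product of $3(\lambda-1)$ transpositions. In particular it moves at most $6\lambda-6$ points.
\end{itemize}
\end{Lem}

\begin{proof}
(a) The set $\L$ is the disjoint union of the cosets $G[\infty,x]$, so $|\L|=n|G|$. For odd $\lambda$ all moves are even. For even $\lambda$ the element $[\infty,a,b,\infty]$ is odd when $\infty,a,b$ are distinct.

(b) On the line, the three moves induce the three involutions of a Klein four-group, whose product is $1$. Off the line, each is a product of $\lambda-1$ transpositions.
\end{proof}

\subsection{Permutation groups}

We use the standard fact that a set of $3$-cycles generates $\Alt(X)$ if their supports form a connected hypergraph on $X$. In particular, a $2$-transitive group containing a $3$-cycle or a transposition contains the alternating group.

For permutations $g,h$ with $\Delta=\supp(g)\cap\supp(h)$, following a point outside $\Delta\cup\Delta^g\cup\Delta^h$ through the commutator shows that
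\begin{equation}\label{e:comm}
\supp(g^{-1}h^{-1}gh)\subseteq\Delta\cup\Delta^g\cup\Delta^h.
\end{equation}
If $|\Delta|=1$, the commutator is a $3$-cycle on this set.

\begin{Lem}[Bochert]\label{l:bochert}
Let $H$ be $2$-transitive of degree $d$ and not contain $\Alt(d)$. Let $g\in H\setminus\{1\}$ move as few points as possible, say $\mu$. Then $\mu\geq4$, and there is a conjugate $h$ of $g$ in $H$ that does not commute with $g$ and satisfies
\begin{equation}\label{e:avg}
|\supp(g)\cap\supp(h)|\leq1+\frac{(\mu-1)(\mu-2)}{d-\mu},
\end{equation}
provided that $\mu<d$. In all cases $d\leq4\mu$ if $\mu\geq10$, and
\[
d\leq 10,\ 17,\ 26,\ 22,\ 29,\ 37\quad\text{for}\quad\mu=4,\ 5,\ 6,\ 7,\ 8,\ 9\quad\text{respectively.}
\]
\end{Lem}

\begin{proof}
We have just seen that $\mu\geq4$, and we may assume $\mu<d$. Fix $\alpha\in\supp(g)$, and choose $h$ uniformly among the conjugates of $g$ that move $\alpha$. Since $H_\alpha$ is transitive on the other points, each of them is moved by $h$ with probability $(\mu-1)/(d-1)$. So $h$ fixes $\alpha^g$ with probability $(d-\mu)/(d-1)$, and on average it moves $(\mu-2)(\mu-1)/(d-1)$ points of $\supp(g)\setminus\{\alpha,\alpha^g\}$. Hence some $h$ fixing $\alpha^g$ satisfies \eqref{e:avg}. As $g$ does not preserve $\supp(h)$, the two do not commute.

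By \eqref{e:comm} and minimality, the left side of \eqref{e:avg} is at least $\mu/3$. Therefore
\[
d\leq\mu+\frac{(\mu-1)(\mu-2)}{\lceil\mu/3\rceil-1}\leq4\mu+\frac6{\mu-3},
\]
which gives the stated bounds.
\end{proof}

\subsection{Linear codes}

For a linear code $C\leq\F_2^n$, let $C_i$ be the set of words at Hamming distance $i$ from $C$. The \emph{covering radius} $r$ is the largest $i$ with $C_i\neq\emptyset$. The code is \emph{completely transitive} if $C_0,\dots,C_r$ are the orbits of a group of automorphisms of the Hamming graph. Each word of $C_i$ then has the same number $b_i$ of neighbours in $C_{i+1}$ and the same number $c_i$ in $C_{i-1}$. The \emph{intersection array} is $(b_0,\dots,b_{r-1};c_1,\dots,c_r)$.

\section{The symplectic designs and their groupoids}\label{s:symp}

We shall repeatedly use the identity
\begin{equation}\label{e:diff}
\theta(x)+\theta(x+c)=\theta(c)+\varphi(x,c).
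\end{equation}

\begin{Lem}\label{l:count}
\begin{itemize}
\item[(a)] $|V^\ep|=f_\ep(m)$.
\item[(b)] For $c\neq0$, exactly $2f_\ep(m-1)$ vectors $x\in V^\ep$ satisfy $x+c\in V^\ep$.
\item[(c)] For distinct non-zero $c,c'$, some $x\in V^\ep$ satisfies $x+c,\,x+c'\in V^\ep$.
\end{itemize}
\end{Lem}

\begin{proof}
The sum $\sum_x(-1)^{\theta(x)}$ is a product of $m$ sums equal to $2$. Hence \eqref{e:diff} gives $\sum_x(-1)^{\theta(x)+\varphi(x,c)}=(-1)^{\theta(c)}2^m$. For independent $c_1,\dots,c_j$, the number of $x\in V^\ep$ with every $x+c_i\in V^\ep$ is
\[
2^{-j-1}\sum_{x\in V}\bigl(1+(-1)^{\theta(x)+\ep}\bigr)\prod_{i=1}^j\bigl(1+(-1)^{\varphi(x,c_i)+\theta(c_i)}\bigr).
\]
Expand the product and sum over $x$. The terms without $\theta(x)$ contribute $2^{2m}$ in total. Each of the other $2^j$ terms contributes $\pm2^m$, and contributes $(-1)^\ep2^m$ if it involves at most one $c_i$. The cases $j=0,1$ give (a) and (b). For $j=2$ the number is at least $(2^{2m}-4\cdot2^m)/8>0$.
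\end{proof}

For $c\neq0$ and $\delta\in\F_2$, define the affine involution
\[
s_{c,\delta}\colon x\mapsto x+(1+\delta+\varphi(x,c))\,c.
\]
It adds $c$ to the points with $\varphi(x,c)=\delta$ and fixes the others. Its linear part is the transvection $t_c\colon x\mapsto x+\varphi(x,c)c$. By \eqref{e:diff}, the map $s_c:=s_{c,\theta(c)}$ preserves $\theta$.

\begin{proof}[Proof of Theorem A]
Three points of a line determine the fourth, so no two lines share three points. Take $a\neq b$ and put $c=a+b$. By \eqref{e:diff}, for $x\notin\{a,b\}$ we have
\begin{equation}\label{e:line}
\{a,b,x,x+c\}\in\B^a\iff\varphi(x,c)=\varphi(a,c).
\end{equation}
Thus the lines of $\De^a$ through $a,b$ cover $2^{2m-1}$ points. The lines of $\De^\ep$ through $a,b\in V^\ep$ cover $2f_\ep(m-1)$ points, by Lemma~\ref{l:count}(b). Equating these numbers with $2\lambda+2$ gives the parameters.
\end{proof}

\begin{proof}[Proof of Theorem B]
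Let $M$ be the group generated by the elementary moves. We use the fact that the $t_c$ generate $\Sp_{2m}(2)$ \cite[Theorem 8.5]{Tay}.

In $\De^a$, \eqref{e:line} says that $[a,b]=s_{c,\varphi(a,c)}$ with $c=a+b$, and every $s_{c,\delta}$ arises in this way. Now $s_{c,1}=t_c$, while $s_{c,0}$ is $t_c$ followed by translation by $c$. So $M=V\rtimes\Sp_{2m}(2)$. By \eqref{e:line} the lines are the cosets of the totally isotropic $2$-spaces, so $M$ preserves $\B^a$.

The lines of $\De^\ep$ are those of $\De^a$ that lie in $V^\ep$. For $a,b\in V^\ep$ we have $\varphi(a,c)=\theta(c)$, so $[a,b]$ is the restriction of $s_c$ to $V^\ep$, and it preserves $\B^\ep$. Every $c\neq0$ occurs, by Lemma~\ref{l:count}(b). Moreover
\[
\theta_a(u+\varphi(u,c)c)=\theta_a(u)+(1+\theta(c)+\varphi(a,c))\,\varphi(u,c),
\]
so $t_c$ acts on the forms $\theta_a$ as $s_c$ acts on their subscripts. Thus $M$ is the group induced by $\Sp_{2m}(2)$ on $\{\theta_a\mid a\in V^\ep\}$. This action is faithful. Indeed, an isometry fixing $\theta_a$ and $\theta_b$ fixes their sum $\varphi(\cdot,a+b)$, hence fixes $a+b$, and every vector is such a sum.

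In both designs, then, each move $s=[a,b]$ is an automorphism. So for any point $x$ we have $[b,x^s]=[a^s,x^s]=s[a,x]s$, and therefore
\begin{equation}\label{e:restart}
[x,a,b,x^s]=[x,a]\cdot s\cdot s[a,x]s=s.
\end{equation}
Every generator of $M$ can thus be written as a move sequence starting wherever we please. Concatenating such sequences gives $M=\L_\infty(\De)$. Finally, a move sequence from $\infty$ fixes $\infty$ exactly when it ends at $\infty$.
\end{proof}

\section{The completely transitive codes}\label{s:codes}

Let $\De\in\{\De^\ep,\De^a\}$ have point set $P$, and put $n=|P|$ and $C=C_{\F_2}(\De)$. For $x\in P$ define
\[
\sigma(x)=\begin{cases}(1,x)\in U:=\F_2\times V&\text{if }\De=\De^\ep,\\
(1,x,\theta(x))\in U:=\F_2\times V\times\F_2&\text{if }\De=\De^a,\end{cases}
\]
and extend $\sigma$ to a linear map $\F_2^P\to U$.

\begin{Lem}\label{l:kernel}
$C=\ker\sigma$.
\end{Lem}

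\begin{proof}
Every line lies in $\ker\sigma$. By duality it suffices to show that a function $F\colon P\to\F_2$ with sum $0$ on every line is a linear combination of the coordinates of $\sigma$.

For $\De^\ep$, the value $F(x)+F(y)$ depends only on $x+y$. Call it $\ell(x+y)$. By Lemma~\ref{l:count}(b), $\ell$ is defined on all of $V$, and by Lemma~\ref{l:count}(c) it is additive. So $F$ is the restriction of an affine function.

For $\De^a$ and $c\neq0$, \eqref{e:line} shows that $F(x)+F(x+c)$ depends only on $\varphi(x,c)$. Hence there is $\beta(c)\in\F_2$ such that
\[
F(x+c)+F(x)+F(c)+F(0)=\beta(c)\varphi(x,c)\qquad\text{for all }x\in V.
\]
The left side is symmetric in $x$ and $c$, so $\beta(c)=\beta(x)$ whenever $\varphi(x,c)=1$. For any non-zero $c,c'$ there is $x$ with $\varphi(x,c)=\varphi(x,c')=1$. So $\beta$ is constant, and $F+\beta\theta$ is affine.
\end{proof}

\begin{proof}[Proof of Theorem C]
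The kernel of $\sigma$ has no word of odd weight or of weight $2$, so $C$ has minimum distance $4$. If a word has image $u$ under $\sigma$, its neighbours have images $u+\sigma(x)$ for $x\in P$. Partition $U$ as follows, where $c$ ranges over $V\setminus\{0\}$, $\delta$ over $\F_2$, and $x$ over $V$.
\[
\begin{array}{c|ccccc}
 &U_0&U_1&U_2&U_3&U_4\\ \hline
\De^\ep&\{0\}&\sigma(P)&\{(0,c)\}&\{(1,x)\mid x\notin V^\ep\}&\\
\De^a&\{0\}&\sigma(P)&\{(0,c,\delta)\}&\{(1,x,\theta(x)+1)\}&\{(0,0,1)\}
\end{array}
\]
We count where the $n$ elements $u+\sigma(x)$ lie.
\begin{itemize}
\item For $u\in U_0$ or $U_4$, all lie in $U_1$ or $U_3$ respectively.
\item For $u\in U_1$, one lies in $U_0$ and the rest in $U_2$.
\item For $u\in U_2$, the number in $U_1$ is $2f_\ep(m-1)$ for $\De^\ep$, by Lemma~\ref{l:count}(b), and $2^{2m-1}$ for $\De^a$, by \eqref{e:diff}. The rest lie in $U_3$.
\item For $u\in U_3$, all lie in $U_2$ for $\De^\ep$. For $\De^a$, one lies in $U_4$ and the rest in $U_2$.
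\end{itemize}
It follows that $\sigma$ is onto and that $C_i=\sigma^{-1}(U_i)$. This gives the dimensions, covering radii and intersection arrays.

The group $M=\L_\infty(\De)$ preserves $C$, so it acts linearly on $\F_2^P/C\cong U$ and preserves each $U_i$. If it is transitive on each $U_i$, then the $C_i$ are the orbits of $C\rtimes M$, and we are done.

For $\De^a$, the group $M$ is $2$-transitive on $P$, hence transitive on $U_1$ and $U_2$. It fixes $(0,0,1)$, so it is also transitive on $U_3=U_1+(0,0,1)$.

For $\De^\ep$, the generator $s_c$ acts by $(0,y)\mapsto(0,y^{t_c})$ and $(1,y)\mapsto(1,y^{s_c})$. Transitivity on $U_2$ is that of $\Sp_{2m}(2)$ on non-zero vectors. Transitivity on $U_1$ and on $U_3$ holds because $s_{a+b}$ interchanges any distinct $a,b$ with $\theta(a)=\theta(b)$.
\end{proof}

\section{Multiple transitivity of hole stabilizers}\label{s:trans}

From now on $\De=(\Omega,\B)$ is an arbitrary supersimple $2-(n,4,\lambda)$ design. The idea of the next proof is that the hole can travel anywhere without disturbing $t$ chosen counters, and can then be used to relocate them one at a time.

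\begin{Thm}\label{t:trans}
If $t\geq1$ and $n>t(4\lambda+1)$, then $G$ is $t$-transitive on $\Omega\setminus\{\infty\}$.
\end{Thm}

\begin{proof}
For a set $T$ of $j\leq t$ points, let $\Gamma_T$ be the graph on $\Omega\setminus T$ in which distinct $p,q$ are adjacent if $[p,q]$ fixes $T$ pointwise. The move $[p,q]$ displaces $x\in T$ only if $q\in\overline{p,x}\setminus\{p,x\}$. So each vertex is non-adjacent to at most $2\lambda j$ others. If $p$ and $q$ are not adjacent, then at most $2(2\lambda j-1)$ of the remaining $n-j-2$ vertices fail to be adjacent to both. Since $n>j(4\lambda+1)$, there is a common neighbour. Thus $\Gamma_T$ is connected.

Consider tuples $(p;x_1,\dots,x_t)$ of distinct points. Call such a tuple equivalent to $(q;y_1,\dots,y_t)$ if some move sequence from $p$ to $q$ maps each $x_i$ to $y_i$. This is an equivalence relation. As $\Gamma_{\{x_1,\dots,x_t\}}$ is connected, the class of $(p;x_1,\dots,x_t)$ does not depend on $p$. Denote it by $\kappa(x_1,\dots,x_t)$.

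If $y$ is adjacent to $x_1$ in $\Gamma_{\{x_2,\dots,x_t\}}$, then the move $[y,x_1]$ takes $(y;x_1,x_2,\dots,x_t)$ to $(x_1;y,x_2,\dots,x_t)$. By connectivity, $\kappa$ is therefore unchanged when $x_1$ is replaced by any point outside $\{x_2,\dots,x_t\}$. The same holds for each other entry. Since $n>t$, such replacements connect any two $t$-tuples of distinct points. So there is only one class, and taking $p=q=\infty$ proves the theorem.
\end{proof}

\section{Designs with trivial moves around lines}\label{s:D}

In this section we prove Theorem D, and we assume its hypothesis throughout.

\subsection{The Boolean subdesigns through the hole}

Call the sets $\overline{\infty,a}$, for $a\neq\infty$, the \emph{cells}. For a cell $W$ write $W^*=W\setminus\{\infty\}$.

\begin{Lem}\label{l:cells}
The sets $W^*$ partition $\Omega\setminus\{\infty\}$. Each cell $W$ is an $\F_2$-space with zero $\infty$, in such a way that for $b,b'\in W$ the move $[b,b']$ translates $W$ by $b+b'$ and fixes all other points.
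\end{Lem}

\begin{proof}
Put $\rho_x=[\infty,x]$. Let $W=\overline{\infty,a}$ and $b\in W^*\setminus\{a\}$. The hypothesis gives $[a,b]=\rho_a\rho_b$, and inverting gives $[a,b]=\rho_b\rho_a$. Suppose that $x\in W\setminus\overline{\infty,b}$. Then $x\notin\{\infty,a,b\}$, and $y:=x^{\rho_a}$ equals $x^{\rho_b\rho_a}=x^{[a,b]}$. So $\{\infty,a,x,y\}$ and $\{a,b,x,y\}$ are both lines, contrary to supersimplicity. Hence $\overline{\infty,b}=W$, which proves the first claim.

We may now replace $a$ by any point of $W^*$, so $[b,b']=\rho_b\rho_{b'}=\rho_{b'}\rho_b$ for all $b,b'\in W$. The $\rho_b$ with $b\in W$ thus generate an elementary abelian $2$-group supported on $W$. It is transitive on $W$, hence regular. Identifying $b$ with $\rho_b$ gives the required structure.
\end{proof}

Let $W_1,W_2$ be distinct cells, and put $X=W_1^*\cup W_2^*$ and $Y=\Omega\setminus(W_1\cup W_2)$. Then $|X|=4\lambda+2$. Take $a\in W_1^*$ and $b\in W_2^*$. If $\overline{a,b}$ contained a second point $x$ of $W_1$, we would have $b\in\overline{a,x}=W_1$. So $\overline{a,b}$ meets $W_1$ only in $a$, and likewise meets $W_2$ only in $b$. Since $(\infty,a)(a,b)(b,\infty)=(a,b)$, the element
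\[
g_{ab}:=[\infty,a,b,\infty]\in G
\]
acts as follows. It interchanges $a$ and $b$, adds $a$ on $W_1^*\setminus\{a\}$, and adds $b$ on $W_2^*\setminus\{b\}$. On $Y$ it is a product of $\lambda$ disjoint transpositions.

Now take $a'\in W_1^*\setminus\{a\}$ and $b'\in W_2^*\setminus\{b\}$. On the six non-zero points of $\langle a,a'\rangle$ and $\langle b,b'\rangle$, the product $g_{ab}g_{a'b'}$ acts as
\begin{equation}\label{e:z}
z(a,a';b,b'):=(a,\ b+b',\ a')\,(b,\ a+a',\ b').
\end{equation}
On the rest of $X$ it adds $a+a'$ or $b+b'$. Hence $(g_{ab}g_{a'b'})^4$ induces exactly $z(a,a';b,b')$ on $X$.

\subsection{Two cells give an alternating group}

We shall produce every even permutation of $X$, and then remove the effect on $Y$ by comparing orbit lengths.

\begin{Lem}\label{l:four}
If $|X|\geq14$ is even, then some four fixed-point-free involutions of $X$ generate a group containing $\Alt(X)$.
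\end{Lem}

\begin{proof}
Identify $X$ with the integers modulo $|X|$, and put
\[
x_1\colon i\mapsto1-i,\qquad x_2\colon i\mapsto3-i,\qquad u=(0,2)(1,-1),\qquad v=(-1,6)(4,-3).
\]
Then $x_1,x_2,x_1u,x_2v$ are fixed-point-free involutions. The supports of $u$ and $v$ meet only in $-1$, so their commutator is a $3$-cycle on $\{-1,1,6\}$. Conjugating by powers of $x_1x_2\colon i\mapsto i+2$ gives $3$-cycles on all the sets $\{2j-1,2j+1,2j+6\}$, and these form a connected hypergraph on $X$.
\end{proof}

\begin{Prop}\label{p:two}
If $\lambda>1$, then $G$ contains $\Alt(X)$, acting trivially outside $X$.
\end{Prop}

\begin{proof}
The cells have $2\lambda+2>4$ points, so they have dimension at least $3$ and $|X|\geq14$. Let $H=\langle g_{ab}\mid a\in W_1^*,\,b\in W_2^*\rangle$. Superscripts $X$ and $Y$ will denote induced groups.

We first show that $H^X=\Sym(X)$. For independent $e_1,e_2,e_3\in W_1$ and independent $f_1,f_2,f_3\in W_2$, the group $H^X$ contains
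\begin{multline*}
z(e_1,e_2;f_1,f_2)\,z(e_1,e_3;f_3,f_1+f_3)\\
=(e_1,\ f_1+f_2,\ e_2,\ f_1,\ e_1+e_2,\ f_2,\ e_3)\,(f_3,\ e_1+e_3,\ f_1+f_3).
\end{multline*}
The seventh power of this element is a $3$-cycle. Varying the $e_i$ and $f_i$, we obtain a $3$-cycle on any set consisting of one point of $W_1^*$ and two of $W_2^*$. So $H^X\geq\Alt(X)$. On $X$, the element $g_{ab}$ is a product of $2\lambda+1$ disjoint transpositions, so $H^X=\Sym(X)$.

It follows that every fixed-point-free involution of $X$ is induced by an $H$-conjugate of $g_{ab}$. By Lemma~\ref{l:four}, four such conjugates generate a group $K$ with $K^X\geq\Alt(X)$. Each of the four is a product of $\lambda$ transpositions on $Y$. The orbits of $K$ on $Y$ are therefore the components of a graph with at most $4\lambda$ edges, and each has at most $4\lambda+1$ points. Fixing these orbits pointwise, one after another, gives a normal series of $K^Y$ whose factors embed in $\Sym(4\lambda+1)$.

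On the other hand, $K$ has the composition factor $\Alt(4\lambda+2)$, whose order exceeds $(4\lambda+1)!$. So the kernel of $K$ on $Y$ is non-trivial. This kernel moves only points of $X$ and is normal in $K^X$, so it contains $\Alt(X)$.
\end{proof}

\subsection{Completing the proof}

We use the classical characterization of projective spaces \cite{VY} in the following form. Suppose that a $2-(n,4,1)$ design satisfies the \emph{Veblen--Young axiom}: whenever $\{p,a,a',a''\}$ and $\{p,b,b',b''\}$ are distinct lines, the line through $a,b$ meets the line through $a',b'$. Then it is a projective space of order $3$, so $n=1+3+\dots+3^j$ for some $j\geq1$. For $j=2$ it is $\mathbb{P}_3$.

\begin{proof}[Proof of Theorem D]
If $\Omega$ is a cell, then Lemma~\ref{l:cells} shows that $\De$ is Boolean and that $\L$ is its translation group. Assume that there are at least two cells. Since $2\lambda+2$ is a power of $2$, $\lambda$ is odd. By Lemma~\ref{l:moves}(a), it suffices to prove that $G\geq\Alt(n-1)$ unless $\De=\mathbb{P}_3$.

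If $\lambda>1$, this follows from Proposition~\ref{p:two}, because any two points of $\Omega\setminus\{\infty\}$ lie in one of the sets $X$.

Let $\lambda=1$, and suppose that $G$ does not contain $\Alt(n-1)$. A point off a line lies on at least four lines, so $n\geq13$, and $G$ is $2$-transitive by Theorem~\ref{t:trans}. The cells are the lines through $\infty$.

Suppose that the Veblen--Young axiom fails for $p,a,a',b,b'$. Hole stabilizers are conjugate, and by Lemma~\ref{l:moves}(b) the hypothesis of the theorem holds at every point, so we may take $p=\infty$. The lines $\{a,b,x,y\}$ and $\{a',b',x',y'\}$ are disjoint, and so \eqref{e:z} gives
\[
(g_{ab}g_{a'b'})^3=(x,y)(x',y').
\]
Lemma~\ref{l:bochert} now yields $n-1\leq10$, a contradiction.

So $\De$ is a projective space of order $3$. As $g_{ab}$ moves $8$ points, Lemma~\ref{l:bochert} gives $n-1\leq29$. Hence $n=13$ and $\De=\mathbb{P}_3$.
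\end{proof}

\section{Groupoids containing the alternating group}\label{s:E}

Theorem D covers $\lambda=1$. For larger $\lambda$ we prove the following.

\begin{Prop}\label{p:linear}
If $\lambda=2$ and $n>17$, or if $\lambda\geq3$ and $n>24\lambda-23$, then $\L\supseteq\Alt(n)$.
\end{Prop}

\begin{proof}
Each point lies on $\lambda(n-1)/3$ lines, so $n\geq19$ when $\lambda=2$. In both cases $n>8\lambda+2$, and $G$ is $2$-transitive by Theorem~\ref{t:trans}.

Suppose that the conclusion fails. By Lemma~\ref{l:moves}(a), $G$ does not contain $\Alt(n-1)$. Since $\De$ is neither Boolean nor $\mathbb{P}_3$, Theorem D provides collinear points $\infty,a,b$ with $g:=[\infty,a,b,\infty]\neq1$. We apply Lemma~\ref{l:bochert} to $G$, with $d=n-1$. By Lemma~\ref{l:moves}(b) we have $\mu\leq6\lambda-6$.

If $\lambda\geq3$, we obtain $n-1\leq\max\{37,4\mu\}\leq24\lambda-24$, a contradiction.

If $\lambda=2$, then $d\geq18$ forces $\mu=6$, so $g$ is a product of three disjoint transpositions. By \eqref{e:avg}, there is a conjugate $h$ of $g$, not commuting with $g$, such that $\Delta=\supp(g)\cap\supp(h)$ has at most $1+20/12$ points. Their commutator moves at least $6$ points. By \eqref{e:comm}, the sets $\Delta,\Delta^g,\Delta^h$ are therefore pairwise disjoint and of size $2$. Writing $\Delta=\{\alpha,\gamma\}$, we have
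\[
g=(\alpha,\alpha^g)(\gamma,\gamma^g)(x,y),\qquad h=(\alpha,\alpha^h)(\gamma,\gamma^h)(x',y'),
\]
where the ten points named are distinct. Then $(gh)^3=(x,y)(x',y')$, contradicting $\mu=6$.
\end{proof}

\begin{proof}[Proof of Theorem E]
Parts (1) and (2) follow from Theorem~\ref{t:trans} with $t=1$ and $t=2$, since $9\lambda+1\geq8\lambda+2$ and $2$-transitive groups are primitive.

Consider (4). If $\lambda=1$, then Theorem D applies by Lemma~\ref{l:moves}(b), and the only Boolean design with $\lambda=1$ is a single line. If $\lambda=2$, the hypothesis reads $n>17$. If $\lambda\geq3$, then
\[
(9\lambda^2-12\lambda+5)-(24\lambda-23)=9\lambda(\lambda-4)+28>0.
\]
So Proposition~\ref{p:linear} applies whenever $\lambda\geq2$.

Finally, (3) follows from (4), as its bound exceeds both $13$ and $9\lambda^2-12\lambda+5$.
\end{proof}

\begin{Rem}\label{r:linear}
A stronger theorem of Bochert, not needed above, improves the constant. It states that in a $4$-transitive group of degree $d$ not containing $\Alt(d)$, every non-identity element moves at least $(d-3)/2$ points \cite[Theorem 3.3]{Sch}. If $n>16\lambda+4$, then $G$ is $4$-transitive by Theorem~\ref{t:trans}. For $b\notin\overline{\infty,a}$, the element $[\infty,a,b,\infty]$ interchanges $a$ and $b$ and moves at most $6\lambda+2$ points, which is less than $(n-4)/2$. Hence, for every $\lambda$, we have $\L\supseteq\Alt(n)$ whenever $n>16\lambda+4$.
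\end{Rem}

\end{document}
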